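\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Id}{\mathbb I}
\newcommand{\At}{\mathcal A_2}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[Elliptic equations degenerating on singular sets]{Lipschitz and Schauder estimates for elliptic equations degenerating on unions of manifolds and on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient estimates for
\[
-\dive(wA\D u)=wf+\dive(wF)\qquad\text{in }B_1\subset\R^d
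\]
when the set where the Muckenhoupt weight $w$ degenerates is not a manifold. Let $w=\prod_i\dist(\cdot,\Gamma_i)^{a_i}$, where $\sum_i|a_i|<\infty$ and the $\Gamma_i$ are countably many uniformly $C^{1,\beta}$ submanifolds, of any dimensions and in any mutual position. If the exponents are negative, solutions are Lipschitz continuous, whatever the ellipticity ratio of the H\"older continuous matrix $A$. They are $C^{1,\alpha}$ if finitely many manifolds intersect cleanly, and otherwise they need not be $C^1$. If the exponents are positive, the flux $w\D u$ is bounded, and solutions have the optimal H\"older exponent $1-\sum_ia_i$ when this number is positive. The gradient and flux bounds also hold across arbitrary complex and real analytic varieties, respectively. The underlying Liouville theorems follow from sharp Poincar\'e inequalities for measures which are not log-concave.
\end{abstract}

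\maketitle

\section{Introduction}
This paper concerns the gradient of weak solutions to
\begin{equation}\label{pde}
-\dive(wA\D u)=wf+\dive(wF)\qquad\text{in }B_1\subset\R^d
\end{equation}
when the characteristic set, where $w$ vanishes or blows up, has singularities. Our main example is
\begin{equation}\label{prod}
w=\prod_i d_i^{\,a_i},\qquad d_i=\dist(\cdot,\Gamma_i),
\end{equation}
where the $\Gamma_i$ are finitely or countably many submanifolds. They may cross or touch, and their union may be dense.

We fix $d\ge2$, $\beta\in(0,1)$ and $K\ge1$. The matrix $A$ is symmetric and the weight is in the Muckenhoupt class $\At$, with
\begin{equation}\label{hyp}
K^{-1}\Id\le A\le K\Id,\qquad [A]_{C^{0,\beta}(B_1)}\le K,\qquad \fint_Bw\fint_Bw^{-1}\le K
\end{equation}
for all balls $B\subset B_1$. A weak solution is a function $u\in H^1(B_1,w)$ such that
\[
\int_{B_1}w\,(A\D u+F)\cdot\D\phi=\int_{B_1}wf\phi\qquad\text{for every }\phi\in C_c^\infty(B_1).
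\]
Thus the equation holds across the characteristic set. We write
\[
\mathcal N=\|u\|_{L^2(B_1,w)}+\|f\|_{L^p(B_1,w)}+\|F\|_{C^{0,\beta}(B_1)}.
\]

\subsection*{Background and motivations}
For a general $\At$ weight, Fabes, Kenig and Serapioni \cite{FKS} proved that solutions are H\"older continuous with a small implicit exponent, and no more is true. Gradient estimates in $L^p$ for large $p$ are known when $\log w$ is small in BMO \cite{CMP,BDGP}. Pointwise estimates have been obtained for characteristic sets of special shape. For a hypersurface, the case of the extension problem \cite{CS}, see \cite{STV,TTV}. Orthogonal hyperplanes, with an orthogonality condition on $A$, are treated in \cite{CFPV}, and nodal domains of solutions to elliptic equations in \cite{TTV2}.

Our starting point is the work of Cora, Fioravanti and Vita \cite{CFV} on a single manifold of codimension $n\ge2$, with model weight $|y|^a$, $y\in\R^n$. It is motivated, among other things, by harmonic maps with prescribed singularities \cite{Ng} and by the elliptic theory of lower dimensional boundaries \cite{DFM}. Those authors prove H\"older and $C^{1,\alpha}$ estimates of order below an explicit exponent $\alpha_*$, which deteriorates with the ellipticity ratio of $A$. Their gradient estimate requires $\alpha_*>1$, and in particular $a<0$. The proof flattens the manifold and differentiates along it.

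Neither operation is available at a singular point of the characteristic set, and the blow-ups there form an infinite dimensional family of weights whose spectra cannot be computed. We show that gradient estimates hold nevertheless. They depend on the sign of the exponents, and not on the way the manifolds meet or on the ellipticity ratio.

\subsection*{Main results and strategies}
By a \emph{$K$-manifold} we mean a closed $C^{1,\beta}$ submanifold of $\R^d$, without boundary and of codimension between $1$ and $d$, which meets $B_1$ and has the following property: in the ball of radius $1/K$ around each of its points, it is the graph over the tangent space of a map with $C^{1,\beta}$ norm at most $K$. If $\Gamma_i$ has codimension $n_i$ and $\sum_i|a_i|/n_i<1$, then \eqref{prod} is an $\At$ weight for every position of the manifolds, see Lemma \ref{L:A2}.

\begin{Theorem}[Gradient estimates]\label{T:lip}
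Let $w$ be given by \eqref{prod}, where the $\Gamma_i$ are $K$-manifolds and $\sum_i|a_i|\le K$, and assume \eqref{hyp}. Let $\kappa=\sum_i(a_i)_+$ and $p\ge(d+\kappa)/(1-\beta)$, and let $u$ be a weak solution to \eqref{pde}. Then the following holds with $C$ depending only on $d,\beta,K$.
\begin{itemize}
\item[i)] If $a_i\le0$ for all $i$, then
\[
\|u\|_{C^{0,1}(B_{1/2})}\le C\mathcal N.
\]
\item[ii)] If $a_i\ge0$ for all $i$, then
\[
\|w\D u\|_{L^\infty(B_{1/2})}\le C\mathcal N.
\]
If moreover $\kappa<1$, then $\|u\|_{C^{0,1-\kappa}(B_{1/2})}\le C\mathcal N/(1-\kappa)$.
\end{itemize}
\end{Theorem}

These are the bounds one has in dimension one, where $wu'$ is constant. For given $K$, the constant does not depend on the number of manifolds or on their angles and distances.

Continuity of the gradient does require a condition on the intersections. Let $\Pi_i(\zeta)$ be the orthogonal projection onto the normal space of $\Gamma_i$ at $\zeta$. We call $\Gamma_1,\dots,\Gamma_m$ a \emph{clean family} if, for every nonempty $I\subset\{1,\dots,m\}$ and every $z\in B_1$ with $\max_{i\in I}d_i(z)\le1/K$, there is $\zeta\in\bigcap_{i\in I}\Gamma_i$ such that
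\begin{equation}\label{clean}
|z-\zeta|\le K\max_{i\in I}d_i(z)\quad\text{and}\quad \sum_{i\in I}\Pi_i(\zeta)\ \text{ has no eigenvalue in }(0,1/K).
\end{equation}
Every finite family of affine subspaces is clean for some $K$, and so is its image under a $C^{1,\beta}$ diffeomorphism.

\begin{Theorem}[Schauder $C^{1,\alpha}$ estimate]\label{T:sch}
In the setting of Theorem \ref{T:lip}, let $\Gamma_1,\dots,\Gamma_m$ be a clean family and let $a_i<0$ for all $i$. There are $\alpha>0$ and $C$, depending only on $d,\beta,K,m,a_1,\dots,a_m$, such that
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\mathcal N.
\]
Moreover, $A\D u+F$ is tangent to $\Gamma_i$ on $\Gamma_i\cap B_{1/2}$, for every $i$.
\end{Theorem}

For one manifold and $-n<a<0$, this gives $C^{1,\alpha}$ regularity without the restriction on the ellipticity ratio in \cite[Theorem 1.2]{CFV}. It also applies to every locally integrable many-particle weight $\prod_{i<j}|z_i-z_j|^{-b_{ij}}$, with $b_{ij}>0$ and $z_i\in\R^n$, at collisions of any order.

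The third result allows the individual components to be singular. Its hypothesis holds locally for every real analytic map $\Phi\not\equiv0$.

\begin{Theorem}[Singular varieties]\label{T:var}
Let $N\ge1$, and let $\Phi$ be a vector valued map with $\|\Phi\|_{C^{N+1}(B_1)}\le K$ and $\max_{0\le j\le N}|D^j\Phi|\ge1/K$ in $B_1$. Let $w=|\Phi|^a$ with $|a|\le K$, and assume \eqref{hyp}. Let $\kappa=a_+N$ and $p\ge(d+\kappa)/(1-\beta)$, and let $u$ be a weak solution to \eqref{pde}.
\begin{itemize}
\item[i)] If $a\le0$, $\R^d=\mathbb C^{d/2}$, $\Phi$ is holomorphic and $A$ commutes with the complex structure, the conclusion of Theorem \ref{T:lip}, i) holds.
\item[ii)] If $a\ge0$, the conclusions of Theorem \ref{T:lip}, ii) hold.
\end{itemize}
The constants depend only on $d,\beta,K,N$.
\end{Theorem}

Section \ref{S:opt} shows that these statements are sharp in three respects. The exponent $1-\kappa$ is attained. Solutions need not be $C^1$ for two analytic manifolds which do not intersect cleanly. Finally, the product form of the weight matters: Theorem \ref{T:lip}, i) fails for $w=\dist(\cdot,\Gamma_1\cup\Gamma_2)^a$, already for two straight lines. We do not treat exponents of mixed signs, and the exponent $\alpha$ in Theorem \ref{T:sch} is not optimized.

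The source of Theorems \ref{T:lip}, i) and \ref{T:sch} is the next inequality.

\begin{Theorem}[Poincar\'e inequality and Liouville theorem]\label{T:poi}
Let $L_1,\dots,L_m$ be nonzero linear maps defined on $\R^d$, let $b_i>0$, and suppose that $w=\prod_i|L_iz|^{-b_i}$ is locally integrable. Let $\nu$ be the probability measure proportional to $we^{-|z|^2/2}dz$. Then
\begin{equation}\label{poi}
\Var_\nu\varphi\le\int|\D\varphi|^2\,d\nu\qquad\text{for every }\varphi\in C_c^\infty(\R^d),
\end{equation}
and the constant is $1/2$ if $\varphi$ is even. Every entire solution to $\dive(w\D v)=0$ with $|v|\le C(1+|z|^\gamma)$, $0\le\gamma<1$, is constant.
\end{Theorem}

A homogeneous solution of degree $\gamma$ is an eigenfunction, with eigenvalue $\gamma$, of the Ornstein--Uhlenbeck operator of $\nu$. So \eqref{poi} bounds the homogeneities of all blow-ups at once. To prove it, we write $\nu$ as a mixture of Gaussian measures whose mixing law is log-concave in logarithmic variables. This device was used for gradient fields by Brydges and Spencer \cite{BS}, see also \cite{Ye}. Gaussian mixtures were applied to Poincar\'e inequalities for odd functions by Barthe and Klartag \cite{BK}, following \cite{ENT}. Here $\nu$ is not log-concave, and the difficulty lies with even functions. We show that the Brascamp--Lieb bound for the mixing law is exactly compensated by the second Hermite component.

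For positive exponents we prove a one dimensional Hardy inequality and use the localization lemma of \cite{LS}. For holomorphic maps the spectral bound comes from H\"ormander's estimate and circular symmetry. That argument is known: see \cite{CK}, and the work \cite{BKM} on uniform spectral gap inequalities for attractive many-particle weights.

Lipschitz regularity is the endpoint allowed by these Liouville theorems, so a blow-up argument would not reach it. Instead, we compare $w$ at each dyadic scale with a homogeneous weight. The two weights have different singular sets and are not pointwise comparable, but we obtain an error which is \emph{linear} in an $L^q$ norm of the logarithm of their ratio. Seen from a point $z_0$, the factor $d_i^{a_i}$ is far from homogeneous only at scales close to $d_i(z_0)$. The errors therefore add up to at most $C\sum_i|a_i|$, wherever the manifolds are.

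\subsection*{Structure of the paper}
Section \ref{S:fun} lists the standard facts we use. Section \ref{S:liou} contains the spectral bounds and the proof of Theorem \ref{T:poi}, and Section \ref{S:app} the comparison with homogeneous weights. Theorems \ref{T:lip} and \ref{T:var} are proved in Section \ref{S:grad}, and Theorem \ref{T:sch} in Section \ref{S:sch}. The examples are in Section \ref{S:opt}. Appendix \ref{S:A} collects elementary facts on distance functions.

\subsection*{Notation}
We write $w(Z)=\int_Zw$ and use the averaged norms
\[
\|g\|_{q,B,w}=\Big(\frac1{w(B)}\int_B|g|^qw\Big)^{1/q},\qquad \|g\|_{q,B}=\|g\|_{q,B,1}.
\]
The $\At$ constant of a weight on $\R^d$ is $[w]$. The positive constants $c,C$ may change from line to line, and $X\simeq Y$ means $cX\le Y\le CX$.

\section{Functional setting}\label{S:fun}
Our estimates are local. A weight satisfying \eqref{hyp} can be restricted to a small cube centered in $B_{3/4}$ and extended by even reflections to an $\At$ weight on $\R^d$. So in this section and the next two, weights are defined on $\R^d$. The constants below depend on $d$, $\beta$, $[w]$ and the ellipticity of $A$.

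\subsection{Muckenhoupt weights}
We refer to \cite{FKS,HKM,Kil}. There is $\theta\in(0,1)$ such that, for every ball $B$ and every measurable $Z\subset B$,
\begin{equation}\label{rh}
\begin{gathered}
\|g\|_{1,B}\le C\|g\|_{2,B,w},\qquad \|g\|_{1,B,w}\le C\|g\|_{1/\theta,B},\\
c\Big(\frac{|Z|}{|B|}\Big)^2\le\frac{w(Z)}{w(B)}\le C\Big(\frac{|Z|}{|B|}\Big)^\theta.
\end{gathered}
\end{equation}
The same holds for $w^{-1}$. Moreover,
\begin{equation}\label{bmo}
\|\log w\|_{\rm BMO}\le C,\qquad \fint_Bw^{\pm1}\simeq\exp\Big(\pm\fint_B\log w\Big).
\end{equation}
The space $H^1(B,w)$ consists of the $W^{1,1}(B)$ functions of finite weighted norm, and smooth functions are dense in it. It supports Poincar\'e and Sobolev inequalities and embeds compactly in $L^2(B,w)$.

\subsection{Higher integrability and Lipschitz truncation}
The Caccioppoli and Sobolev--Poincar\'e inequalities and the weighted Gehring lemma \cite{Kin} give Meyers' estimates. Namely, there is an exponent $2<s\le\min\{4,2/(1-\beta)\}$ such that solutions to \eqref{pde} in $B_2$ satisfy
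\begin{equation}\label{mey}
\|\D u\|_{s,B_{3/2},w}\le C\big(\|\D u\|_{2,B_2,w}+\sigma\big),\qquad \sigma:=\|f\|_{s,B_2,w}+\|F\|_{s,B_2,w},
\end{equation}
and the solution $\varphi\in H_0^1(B_1,w)$ to $\dive(w\D\varphi)=\dive(wF)$ satisfies
\begin{equation}\label{mey0}
\|\D\varphi\|_{s,B_1,w}\le C\|F\|_{s,B_1,w}.
\end{equation}
We call $\sigma$ the \emph{size of the data}. We also need the truncation of Acerbi and Fusco \cite{AF}.

\begin{Lemma}\label{L:trunc}
Let $\varphi\in H^1_0(B,w)$ with $\|\D\varphi\|_{s,B,w}\le1$, and let $\lambda\ge1$. There is a Lipschitz function $\tilde\varphi$, vanishing outside $B$, such that
\[
|\D\tilde\varphi|\le C\lambda,\qquad\|\D\tilde\varphi\|_{s,B,w}\le C,\qquad\|\D(\varphi-\tilde\varphi)\|_{2,B,w}\le C\lambda^{1-s/2}.
\]
\end{Lemma}
\begin{proof}
Extend $\varphi$ by zero and let $M$ be the maximal function of $|\D\varphi|$. For a.e. $x,y$ we have $|\varphi(x)-\varphi(y)|\le C|x-y|(M(x)+M(y))$ and $|\varphi(x)|\le C\dist(x,B^c)M(x)$. Hence $\varphi$ is $C\lambda$-Lipschitz outside $Z=B\cap\{M>\lambda\}$, and we let $\tilde\varphi$ be a Lipschitz extension. Muckenhoupt's maximal theorem gives $w(Z)\le C\lambda^{-s}w(B)$, and the estimates follow from H\"older's inequality.
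\end{proof}

\section{Liouville theorems}\label{S:liou}

\subsection{Spectral decomposition}
Let $w\in\At$ be homogeneous of degree $a$, so that $|a|<d$. The map $g\mapsto|z|g(z/|z|)$ identifies $H^1(\Sp,w)$ with a closed subspace of $H^1(B_1,w)$. Hence the form $\int_{\Sp}w|\D g|^2$ has a discrete spectrum $0=\mu_0<\mu_1\le\dots$ in $L^2(\Sp,w)$, with orthonormal eigenfunctions $g_k$. For $k\ge1$, let $\gamma_k=\gamma_k(w)$ be the positive root of
\begin{equation}\label{root}
\gamma(\gamma+d+a-2)=\mu_k,
\end{equation}
and set $v_k=|z|^{\gamma_k}g_k(z/|z|)$. We argue as in \cite[Section 5]{CFV}.

\begin{Lemma}\label{L:spec}
The $v_k$ are entire solutions to $\dive(w\D v)=0$. Every solution in $B_1$ has the form $v=c_0+\sum_{k\ge1}c_kv_k$, and the $\D v_k$ are orthogonal in each $L^2(B_r,w)$. In particular,
\begin{equation}\label{mono}
\|\D v\|_{2,B_r,w}\le r^{\gamma_1-1}\|\D v\|_{2,B_1,w}\qquad\text{for }0<r\le1.
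\end{equation}
\end{Lemma}
\begin{proof}
The number $2\gamma+d+a-2$ is positive at the positive root of \eqref{root} and negative at the other root. So only the first gives finite energy near the origin. The function $v_k$ solves the equation away from the origin, and also across it, because the boundary term on $\partial B_r$ is $O(r^{\gamma_k+d+a-2})=O(r^{\mu_k/\gamma_k})$.

Given a solution $v$, let $c_k(r)$ be the Fourier coefficients of $v(r\,\cdot)$. Testing with $\chi(|z|)g_k$ shows that $c_k(r)$ solves the Euler equation with indicial equation \eqref{root}. So for $k\ge1$ it is a multiple of $r^{\gamma_k}$. Testing with radial functions which are constant near the origin gives $c_0'=0$. Orthogonality holds on each sphere, and \eqref{mono} follows by homogeneity.
\end{proof}

Let $\nu$ be the probability measure proportional to $we^{-|z|^2/2}dz$, and let $v$ be an entire solution which is homogeneous of degree $\gamma>0$. Testing with $\varphi e^{-|z|^2/2}$ gives $\int\D v\cdot\D\varphi\,d\nu=\gamma\int v\varphi\,d\nu$. Taking $\varphi=1,v,v_\pm$, we find
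\begin{equation}\label{ou}
\int v\,d\nu=0,\qquad\int|\D v|^2d\nu=\gamma\int v^2d\nu,\qquad\int|\D v_\pm|^2d\nu=\gamma\int v_\pm^2d\nu.
\end{equation}
By cutting off and mollifying, $v$ is a limit in $H^1(\nu)$ of $C_c^\infty$ functions, which are even or odd if $v$ is.

We consider weights $\prod_i|P_i|^{a_i}$, where the $P_i$ are homogeneous polynomial maps, of one of the following types:
\begin{itemize}
\item[(a)] $a_i\le0$ and $P_i$ is linear, for all $i$;
\item[(b)] $a_i\ge0$ for all $i$;
\item[(c)] $\R^d=\mathbb C^{d/2}$, $a_i\le0$ and $P_i$ is holomorphic, for all $i$.
\end{itemize}

\begin{Proposition}\label{P:gamma}
Let $w=\prod_{i=1}^m|P_i|^{a_i}$ be of type (a), (b) or (c), with degree $a\in(-d,d)$, and suppose that no $P_i$ vanishes on $\Sp$. Then $\gamma_1(w)\ge1-a_+$.
\end{Proposition}

The three types are treated in the next three subsections.

\subsection{Negative powers of seminorms}
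\begin{proof}[Proof of Theorem \ref{T:poi} and of Proposition \ref{P:gamma}, type (a)]
Let $T=\bigcap_i\ker L_i$.

\smallskip\noindent\emph{Step 1. The mixture.} For $t\in\R^m$ put $G=G(t)=\Id+\sum_ie^{t_i}L_i^\top L_i$ and $S=G^{-1}$. Since
\[
|x|^{-b}=c_b\int_\R\exp\big(bt/2-e^t|x|^2/2\big)\,dt,
\]
$\nu$ is the $z$-marginal of the probability measure proportional to
\begin{equation}\label{joint}
\exp\big(b\cdot t/2-G(t)z\cdot z/2\big)\,dz\,dt.
\end{equation}
Thus $\nu=\int\nu_t\,d\pi(t)$, where $\nu_t$ is the centered Gaussian measure with covariance $S$, and $\pi$ is proportional to $e^{-\Psi}dt$ with $2\Psi=\log\det G-b\cdot t$. Setting $\bar\varphi(t)=\int\varphi\,d\nu_t$, we have
\begin{equation}\label{split}
\Var_\nu\varphi=\int\Var_{\nu_t}\varphi\,d\pi+\Var_\pi\bar\varphi.
\end{equation}

\smallskip\noindent\emph{Step 2. Convexity of $\Psi$.} The matrices $M_i=e^{t_i}S^{1/2}L_i^\top L_iS^{1/2}$ are nonnegative, vanish on $T$, and satisfy $\sum_iM_i=\Id-S$. For $\xi\in\R^m$ and $M=\sum_i\xi_iM_i$,
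\[
2\partial^2_\xi\Psi=\sum_i\xi_i^2\tr M_i-\tr M^2.
\]
For every matrix $X$,
\[
0\le\sum_i\tr\big((\xi_i\Id-X)^\top M_i(\xi_i\Id-X)\big)=\sum_i\xi_i^2\tr M_i-2\tr(MX)+\tr\big(X^\top(\Id-S)X\big).
\]
The range of $M$ lies in $T^\perp$, where $\Id-S$ and $G-\Id$ are invertible and $(\Id-S)^{-1}-\Id=(G-\Id)^{-1}$. Choosing $X=(\Id-S)^{-1}M$, we get
\begin{equation}\label{hess}
2\partial^2_\xi\Psi\ge\tr\big(M(G-\Id)^{-1}M\big).
\end{equation}
If $\partial_\xi^2\Psi=0$, then $M=0$, and therefore $\sum_i\xi_i^2\tr M_i=0$ and $\xi=0$. So $D^2\Psi>0$.

\smallskip\noindent\emph{Step 3. Variance of the mean.} Let $H=S^{1/2}\big(\int D^2\varphi\,d\nu_t\big)S^{1/2}$. Since $\partial_\xi S=-S^{1/2}MS^{1/2}$, differentiating the Gaussian integral in its covariance gives $\partial_\xi\bar\varphi=-\frac12\tr(MH)$. By the Cauchy--Schwarz inequality and \eqref{hess},
\[
(\partial_\xi\bar\varphi)^2\le\tfrac12\,\partial_\xi^2\Psi\,\tr\big(H(G-\Id)H\big)\qquad\text{for all }\xi.
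\]
The Brascamp--Lieb inequality \cite{BL} states that $\Var_\pi\bar\varphi\le\int(D^2\Psi)^{-1}\D\bar\varphi\cdot\D\bar\varphi\,d\pi$. Hence
\begin{equation}\label{mean}
\Var_\pi\bar\varphi\le\frac12\int\big(\tr(HGH)-\tr H^2\big)\,d\pi.
\end{equation}

\smallskip\noindent\emph{Step 4. Hermite expansion.} Fix $t$ and write $\varphi=\sum_{l\ge0}\varphi_l$ in $L^2(\nu_t)$, where $\varphi_l(S^{1/2}x)$ is a combination of Hermite polynomials of degree $l$ in $x$. Let $\mathcal E_l=\int|\D\varphi_l|^2d\nu_t$. In coordinates which diagonalize $G\ge\Id$, one sees that
\[
\int|\D\varphi|^2d\nu_t=\sum_l\mathcal E_l,\qquad\mathcal E_l\ge l\int\varphi_l^2\,d\nu_t.
\]
Moreover $\varphi_2(S^{1/2}x)=\frac12(Hx\cdot x-\tr H)$, so that $\int\varphi_2^2\,d\nu_t=\frac12\tr H^2$ and $\mathcal E_2=\tr(HGH)$. Therefore
\[
\Var_{\nu_t}\varphi+\tfrac12\big(\tr(HGH)-\tr H^2\big)\le\mathcal E_1+\tfrac12\mathcal E_2+\tfrac13\sum_{l\ge3}\mathcal E_l.
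\]
With \eqref{split} and \eqref{mean}, this proves \eqref{poi}. If $\varphi$ is even, then $\mathcal E_1=0$ and the constant is $1/2$.

Finally, $w\in\At$ by Lemma \ref{L:A2}, and \eqref{ou} gives $\gamma_1\ge1$. For an entire solution with growth $\gamma<1$, \eqref{mono} and the Caccioppoli inequality give $\|\D v\|_{2,B_r,w}\le\|\D v\|_{2,B_R,w}\le CR^{\gamma-1}$ for large $R$. So $v$ is constant.
\end{proof}

For the Schauder estimate we need a gap above the degree one.

\begin{Lemma}\label{L:gap}
Let $w$ be as in Theorem \ref{T:poi}, let $\Pi$ be the orthogonal projection onto $T^\perp$, and assume that $K^{-1}\Pi\le\sum_iL_i^\top L_i\le K\Pi$. There is $\alpha_0>0$, depending only on $d,K,b_1,\dots,b_m$, with the following property. For every solution $v$ to $\dive(w\D v)=0$ in $B_1$ there is $\xi\in T$ such that
\[
|\xi|\le\|\D v\|_{2,B_1,w},\qquad\|\D v-\xi\|_{2,B_\rho,w}\le\rho^{\alpha_0}\|\D v\|_{2,B_1,w}\quad\text{for }0<\rho\le1.
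\]
\end{Lemma}
\begin{proof}
By Lemma \ref{L:spec}, it suffices to show that a nonzero homogeneous solution $v$ of degree $\gamma\in[1,2)$ either is linear with gradient in $T$, or has $\gamma\ge1+\alpha_0$. The even part of $v$ vanishes by \eqref{ou} and Theorem \ref{T:poi}. So $v$ is odd, and the Gaussian Poincar\'e inequality gives
\[
\int v^2d\nu\le\iint S\D v\cdot\D v\,d\nu_t\,d\pi.
\]
Under \eqref{joint}, and given $z$, the variables $e^{t_i}|L_iz|^2$ are independent and have $\chi^2$ laws with $b_i$ degrees of freedom. So for a.e. $z\in B_1$, all the $t_i$ are nonnegative with conditional probability at least $c$. On this event $S\le\Id-\Pi/(K+1)$, and $S\le\Id$ always. By \eqref{ou} and homogeneity,
\[
\Big(1-\frac1\gamma\Big)\int|\D v|^2d\nu\ge c\int_{B_1}|\Pi\D v|^2d\nu\ge c\int|\Pi\D v|^2d\nu.
\]
For $e\in T$, difference quotients and the Caccioppoli inequality show that $\partial_ev$ is an entire solution. Its degree is $\gamma-1\in[0,1)$, so it is constant. If $\gamma=1$, then $\Pi\D v=0$ and $\D v$ is a constant vector of $T$. If $\gamma>1$, then $\partial_ev=0$ for all $e\in T$. Thus $\D v=\Pi\D v$ and $1-1/\gamma\ge c$.
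\end{proof}

\subsection{Positive powers of polynomials}
\begin{Lemma}\label{L:1d}
Let $W(t)=\prod_{j=1}^J|t-\tau_j|^{b_j}$, with $\tau_j\in\mathbb C$, $b_j>0$ and $a=\sum_jb_j<1$. Let $\phi(t)=e^{-t^2/2}$. Every bounded Lipschitz function $\varphi$ on $\R$ with $\int\varphi W\phi=0$ satisfies
\[
(1-a)\int\varphi^2W\phi\le\int(\varphi')^2W\phi.
\]
\end{Lemma}
\begin{proof}
Let $g(t)=\phi(t)^{-1}\int_t^\infty\varphi W\phi$. Then $g\in C^1$, both $g$ and $g'$ grow at most polynomially, and $tg-g'=\varphi W$. Therefore
\[
\int\frac{(g'-tg)^2}W\phi=\int\varphi^2W\phi=\int\varphi'g\phi\le\Big(\int(\varphi')^2W\phi\Big)^{1/2}\Big(\int\frac{g^2}W\phi\Big)^{1/2}.
\]
So it suffices to prove, for $\omega=1/W$, that
\begin{equation}\label{hardy}
\int\omega\,(g'-tg)^2\phi\ge(1-a)\int\omega\,g^2\phi.
\end{equation}
This inequality is linear in $\omega$. Recall that $\prod_jX_j^{-b_j/2}$ is the average of $(\sum_j\lambda_jX_j)^{-a/2}$ over the simplex $\{\lambda_j\ge0,\ \sum_j\lambda_j=1\}$, with respect to the Dirichlet law of parameters $b_j/2$. With $X_j=|t-\tau_j|^2$, this reduces \eqref{hardy} to
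\[
\omega(t)=\big((t-t_0)^2+\delta^2\big)^{-a/2}.
\]
We may assume $\delta>0$ by monotone convergence, and $t_0\ge0$ by reflection.

We use the identity $(g'-tg)^2\phi=((g')^2+g^2)\phi-(tg^2\phi)'$, write $t=(t-t_0)+t_0$ in the last term, and integrate by parts:
\[
\int\omega(g'-tg)^2\phi=\int\big(\omega+(t-t_0)\omega'\big)g^2\phi+\int\omega\big((g')^2\phi-t_0(g^2\phi)'\big).
\]
Since $(t-t_0)\omega'\ge-a\omega$, it remains to show that the last integral is nonnegative when $t_0>0$. By the layer cake formula, we may replace $\omega$ with the indicator function of an interval $(t_-,t_+)$ centered at $t_0$. Write $g_\pm=g(t_\pm)$, $\phi_\pm=\phi(t_\pm)$ and $R=\int_{t_-}^{t_+}\phi^{-1}$. Since $\phi(t_0+t)\le\phi(t_0-t)$ for $t\ge0$,
\[
\frac1{\phi_+}-\frac1{\phi_-}=\int_{t_-}^{t_+}\frac t{\phi}\,dt\ge t_0R.
\]
Two applications of the Cauchy--Schwarz inequality now give
\[
g_+^2\phi_+\le\frac{g_+^2}{\phi_-^{-1}+t_0R}\le g_-^2\phi_-+\frac{(g_+-g_-)^2}{t_0R}\le g_-^2\phi_-+\frac1{t_0}\int_{t_-}^{t_+}(g')^2\phi,
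\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gamma}, type (b)]
The claim is clear if $a=0$ or $a\ge1$. Let $0<a<1$, and suppose that $\gamma_1<1-a$. The function $v_1$ is continuous, vanishes at the origin, is smooth elsewhere, and changes sign. We approximate $(v_1)_\pm$ by functions supported in $\{\pm v_1>0\}$ and use \eqref{ou}. This gives $\varphi_1,\varphi_2\in C_c^\infty(\R^d)$, with disjoint supports, such that
\[
h_j=\big((1-a)\varphi_j^2-|\D\varphi_j|^2\big)we^{-|z|^2/2}
\]
has positive integral for $j=1,2$.

The localization lemma \cite[Lemma 2.5]{LS} applies to any two continuous integrable functions with positive integrals. It gives a segment $z(t)$ and an affine function $\ell\ge0$ on it such that $\int h_j(z(t))\ell(t)^{d-1}dt>0$ for $j=1,2$. The segment is not a point, since the supports are disjoint, and we take $t$ to be arclength.

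We restrict $\varphi_j$ to a suitable component of $\{\varphi_j\ne0\}$ in the segment and relabel. This gives Lipschitz functions $\varphi_1(t)$ and $\varphi_2(t)$, supported to the left and to the right of an interior point $t_*$, such that
\[
\int\big((1-a)\varphi_j^2-(\varphi_j')^2\big)\,w(z(t))\,e^{-|z(t)|^2/2}\,\ell(t)^{d-1}dt>0.
\]
As $\log\ell$ is concave, $\ell^{d-1}=e^{\lambda t}\chi(t)$, where $\chi$ is nondecreasing for $t\le t_*$ and nonincreasing for $t\ge t_*$. Each $|P_i(z(t))|^2$ is a polynomial in $t$ of degree $2\deg P_i$. So, after a translation in $t$, the function $w(z(t))e^{\lambda t-|z(t)|^2/2}$ is a multiple of a density $W\phi$ as in Lemma \ref{L:1d}.

By the layer cake formula for $\chi$, there is $t_2>t_*$ such that
\[
\int_{t_*}^{t_2}\big((1-a)\varphi_2^2-(\varphi_2')^2\big)W\phi>0.
\]
Redefine $\varphi_2$ to be constant on $[t_2,\infty)$ and zero on $(-\infty,t_*]$. The integral over $\R$ is then positive too. Do the same with $\varphi_1$ on the left. A nontrivial linear combination of the two functions has zero mean for $W\phi$, and it contradicts Lemma \ref{L:1d}.
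\end{proof}

\subsection{Negative powers of holomorphic maps}
We include the known argument for completeness, compare \cite{CK,BKM}.

\begin{proof}[Proof of Proposition \ref{P:gamma}, type (c)]
The weight is invariant under $z\mapsto e^{it}z$. Hence there is a nonzero complex valued solution $v$ of degree $\gamma_1$ with $v(e^{it}z)=e^{-ikt}v(z)$ for some integer $k$. After conjugation, $k\ge0$. By this symmetry and \eqref{ou}, $v$ is orthogonal on each sphere to all holomorphic polynomials. So it is orthogonal to all entire functions in $L^2(\nu)$. Since $-\log w$ is plurisubharmonic, H\"ormander's estimate \cite[Theorem 2.2.1$'$]{H} gives, for such $v$,
\[
\int|v|^2d\nu\le2\int\sum_j|\partial_{\bar z_j}v|^2d\nu\le\int|\D v|^2d\nu.
\]
By \eqref{ou}, $\gamma_1\ge1$.
\end{proof}

\section{Approximation by homogeneous weights}\label{S:app}

\subsection{Comparison of two weights}
\begin{Lemma}\label{L:comp}
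Let $[w],[w_0]\le K$, $w(B_1)=1$ and $K^{-1}\Id\le A\le K\Id$. There are $q$ and $C$, depending only on $d,\beta,K$, such that the following holds. Let $u$ solve \eqref{pde} in $B_2$ with data of size $\sigma$, and assume that
\[
\|\log(w/w_0)\|_{q,B_2}+\|A-\Id\|_{L^\infty(B_2)}\le\e,\qquad0<\e\le1.
\]
Then there is a solution $v$ to $\dive(w_0\D v)=0$ in $B_1$ such that
\[
\begin{gathered}
\|\sqrt w\,\D u-\sqrt{w_0}\,\D v\|_{L^2(B_1)}\le C\big(\e\|\D u\|_{2,B_2,w}+\sigma\big),\\
\|\sqrt w-\sqrt{w_0}\|_{L^2(B_1)}\le C\e.
\end{gathered}
\]
\end{Lemma}
\begin{proof}
We normalize so that $\|\D u\|_{2,B_2,w}+\sigma=1$. By \eqref{bmo}, $w_0(B_1)\simeq1$. Below, integrals and norms are taken over $B_1$. Put
\[
h=\log(w/w_0),\quad Z=B_1\cap\{|h|>1\},\quad\lambda=\e^{-4/(s-2)},\quad q=\frac1\theta\Big(4+\frac{4s}{s-2}\Big).
\]

\smallskip\noindent\emph{Step 1. Changing the weight.} Since $|Z|\le C\e^q$, \eqref{rh} gives
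\[
\lambda^s(w+w_0)(Z)\le C\e^4,\qquad\|h\|_{L^{2s/(s-2)}(w)}\le C\e.
\]
Outside $Z$ the weights are comparable and $|w-w_0|\le2|h|w$. Let $X$ be a vector field with $|X|\le C\lambda$, bounded by $C$ in one of the spaces $L^s(w)$, $L^s(w_0)$. Splitting $B_1$ into $Z$ and its complement, we see that $X$ is bounded in both. By H\"older's inequality,
\begin{equation}\label{swap}
\|(\sqrt w-\sqrt{w_0})X\|_{L^2}\le C\e,\qquad\Big|\int(w-w_0)X\cdot Y\Big|\le C\e\|Y\|_{L^2(w)}+C\e^2
\end{equation}
whenever $|Y|\le C\lambda$. A constant field $X$ gives the second estimate of the lemma.

\smallskip\noindent\emph{Step 2. Two truncations.} Subtract from $u$ its mean and multiply by a cut-off function in $C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$. By \eqref{mey}, the Poincar\'e inequality and Lemma \ref{L:trunc}, we obtain a Lipschitz function $\tilde u$ such that $\|\D(u-\tilde u)\|_{L^2(w)}\le C\e^2$ and Step 1 applies to $\D\tilde u$.

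Let $\varphi\in H_0^1(B_1,w_0)$ solve $\dive(w_0\D\varphi)=\dive(w_0\D\tilde u)$, and set $v=\tilde u-\varphi$. By \eqref{mey0} and Lemma \ref{L:trunc} for $w_0$, there is a Lipschitz function $\tilde\varphi$, vanishing outside $B_1$, such that $\|\D(\varphi-\tilde\varphi)\|_{L^2(w_0)}\le C\e^2$ and Step 1 applies to $\D\tilde\varphi$.

\smallskip\noindent\emph{Step 3. Energy estimate.} Let $J=\|\D\varphi\|_{L^2(w_0)}$. By \eqref{swap}, $\|\D\tilde\varphi\|_{L^2(w)}\le J+C\e$ and
\[
J^2=\int w_0\D\tilde u\cdot\D\varphi\le\int w_0\D\tilde u\cdot\D\tilde\varphi+C\e^2\le\int w\D\tilde u\cdot\D\tilde\varphi+C\e(J+\e).
\]
Testing \eqref{pde} with $\tilde\varphi$,
\[
\int w\D\tilde u\cdot\D\tilde\varphi=\int w(\D\tilde u-A\D u-F)\cdot\D\tilde\varphi+\int wf\tilde\varphi\le C(\e+\sigma)(J+\e).
\]
Hence $J\le C(\e+\sigma)$. We conclude by \eqref{swap} and the identity
\[
\sqrt w\,\D u-\sqrt{w_0}\,\D v=\sqrt w\,\D(u-\tilde u)+(\sqrt w-\sqrt{w_0})\D\tilde u+\sqrt{w_0}\,\D\varphi.\qedhere
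\]
\end{proof}

\subsection{Regularization of the models}
A \emph{model} is a function
\[
\psi=c_0+\sum_ia_i\log|P_i|,\qquad c_0\in\R,\quad\sum_i|a_i|\le K,\quad\deg P_i\le N,\quad\max_{\Sp}|P_i|=1,
\]
of type (a), (b) or (c), with finitely or countably many terms. Its degree is $a=\sum_ia_i\deg P_i$. The weight $e^\psi$ need not be locally integrable, so we average $\psi$ over small rotations.

\begin{Lemma}\label{L:reg}
There are $K_0$ and $\e_0>0$, depending only on $d,K,N$, such that the following holds. Let $[w]\le K$, $q\ge1$ and $Q=2Ndq$. Let $\psi$ be a model of degree $a$ with $\|\log w-\psi\|_{Q,B_2}\le\e$, where $0<\e\le\e_0$. Then there is a weight $w_0$, homogeneous of degree $a$, such that
\[
[w_0]\le K_0,\qquad\|\log(w/w_0)\|_{q,B_2}\le C\e,\qquad\gamma_1(w_0)\ge1-a_+,
\]
where $C$ depends only on $d,K,N,q$.
\end{Lemma}
\begin{proof}
Let $\delta=\e^{2Nq}$, so that $\e\delta^{-d/Q}=1$. Let $\mathcal G$ be the group $U(d/2)$ for type (c), and $SO(d)$ otherwise. Let $\psi_\delta$ be the Haar average of $\psi\circ R$ over $\{R\in\mathcal G:|R-\Id|\le\delta\}$, and put $w_0=e^{\psi_\delta}$. By Lemma \ref{L:log}, $\|\psi\circ R-\psi\|_{q,B_2}\le C\delta^{1/(2Nq)}=C\e$ for these $R$. This gives the second claim. The constants in the rest of the proof do not depend on $q$.

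\smallskip\noindent\emph{Step 1. The degree.} By \eqref{rh} and \eqref{bmo} for $w^{\pm1}$, the averages of $\log w$ on $B_\rho$ and $B_1$ differ by at most $d(1-\theta)|\log\rho|+C$. Those of $\psi$ differ by $|a\log\rho|$. Thus
\[
|a|\,|\log\rho|\le d(1-\theta)|\log\rho|+C+C\e\rho^{-d}\qquad\text{for }0<\rho<1.
\]
Choosing first $\rho$ and then $\e_0$ small, we get $|a|\le d(1-\theta/2)$.

\smallskip\noindent\emph{Step 2. The $\At$ condition.} The group $\mathcal G$ acts transitively on $\Sp$. So, for $|z|=1$, $\psi_\delta(z)$ is an average of $\psi$ over a spherical cap of radius $C\delta$, with density at most $C\delta^{1-d}$. Let $1/2\le|z|\le3/2$. Averaging also in the radial variable, we see that $\psi_\delta(z)$ is within $C$ of an average of $\psi$ over $B_{C\delta}(z)$ with density at most $C\delta^{-d}$. Replacing $\psi$ with $\log w$ in this average costs at most $C\e\delta^{-d/Q}=C$. By \eqref{bmo},
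\[
w_0(z)^{\pm1}\simeq\fint_{B_\delta(z)}w^{\pm1}\qquad\text{for }1/2\le|z|\le3/2.
\]
Consider a ball $B_\rho(z)$. If $\rho\le|z|/4$, we may assume $|z|=1$ by homogeneity, and then $\fint_{B_\rho(z)}w_0^{\pm1}\le C\fint_{B_{\rho+\delta}(z)}w^{\pm1}$. If $\rho>|z|/4$, the ball lies in $B_{5\rho}$, so by homogeneity it suffices to consider $B_1$. By Step 1,
\[
\int_{B_1}w_0^{\pm1}=\frac1{1-2^{-(d\pm a)}}\int_{B_1\setminus B_{1/2}}w_0^{\pm1}\le C\int_{B_2}w^{\pm1}.
\]
In both cases the $\At$ condition for $w_0$ follows from that for $w$.

\smallskip\noindent\emph{Step 3. The exponent.} Truncate the sum defining $\psi$, and replace each $P_i$ with $(P_i,\eta z^{\otimes\deg P_i})$, where $\eta>0$ is small. This approximates $\psi$ in $L^1(\Sp)$ by finite sums of the same type whose polynomials do not vanish on $\Sp$. Their averages converge to $\psi_\delta$ uniformly on $\Sp$, by the density bound in Step 2. Each of these averages is a uniform limit of Riemann sums, to whose exponentials Proposition \ref{P:gamma} applies. The degrees converge to $a$, and $\mu_1$ is continuous under uniform convergence of the logarithm of the weight on $\Sp$. So $\gamma_1(w_0)\ge1-a_+$.
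\end{proof}

\begin{Proposition}[Decay in one step]\label{P:step}
Let $[w]\le K$ and $K^{-1}\Id\le A\le K\Id$. There are $Q$ and $C$, depending only on $d,\beta,K,N$, such that the following holds. Let $u$ solve \eqref{pde} in $B_2$ with data of size $\sigma$, let $\psi$ be a model of degree $a$, and put
\[
\e=\min\big\{1,\ \|\log w-\psi\|_{Q,B_2}+\|A-\Id\|_{L^\infty(B_2)}\big\}.
\]
Then
\[
\|\D u\|_{2,B_{1/2},w}\le2^{a_+}\|\D u\|_{2,B_1,w}+C\e\|\D u\|_{2,B_2,w}+C\sigma.
\]
\end{Proposition}
\begin{proof}
Take $K_0$ from Lemma \ref{L:reg}, then $q$ from Lemma \ref{L:comp} with constant $\max\{K,K_0\}$, and $Q=2Ndq$. We may assume $w(B_1)=1$, and $\e>0$ by a limiting argument. If $\e\ge c$, the estimate follows from the doubling property of $w$. Otherwise we apply the two lemmas. By \eqref{mono}, $\|\D v\|_{2,B_{1/2},w_0}\le2^{a_+}\|\D v\|_{2,B_1,w_0}$. By Lemma \ref{L:comp}, for $r=1/2$ and $r=1$, the numbers $\|\D u\|_{2,B_r,w}$ and $\|\D v\|_{2,B_r,w_0}$ differ by at most $C(\e\|\D u\|_{2,B_2,w}+\sigma)$.
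\end{proof}

\section{Gradient estimates}\label{S:grad}

\subsection{Iteration}
Fix $z_0\in B_{3/4}$, and put $A_0=A(z_0)$ and $E=A_0^{1/2}$. If $U$ solves \eqref{pde} and $r$ is small, then $U_r(x)=r^{-1}U(z_0+rEx)$ solves an equation of the same form in $B_2$. Its weight is
\[
w_r(x)=w(z_0+rEx),
\]
and its matrix and data are $E^{-1}AE^{-1}$, $rf$ and $E^{-1}F$, evaluated at $z_0+rEx$. The matrix is within $Cr^\beta$ of $\Id$, and Section \ref{S:app} applies with a larger $K$.

Let $r_0$ be small, $r_k=2^{-k}r_0$ and $D_k=\|\D U_{r_k}\|_{2,B_1,w_{r_k}}$. Suppose that a model is chosen at each scale $r_j$, $j\ge1$. Let $\kappa_j$ be the positive part of its degree, and let $\e_j,\sigma_j$ be as in Proposition \ref{P:step}. Then
\[
D_{j+1}\le2^{\kappa_j}D_j+C\e_jD_{j-1}+C\sigma_j.
\]
Put $\Lambda_k=2^{\kappa_1+\dots+\kappa_{k-1}}$, with $\Lambda_0=\Lambda_1=1$. The numbers $m_k=\max_{j\le k}D_j/\Lambda_j$ satisfy $m_1\le CD_0$ and $m_{j+1}\le(1+C\e_j)m_j+C\sigma_j$. Hence
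\begin{equation}\label{iter}
D_k\le C\Lambda_k\exp\Big(C\sum_{1\le j<k}\e_j\Big)\Big(D_0+\sum_{1\le j<k}\sigma_j\Big).
\end{equation}

In the next two proofs we normalize $\mathcal N=1$, fix a small $r_0$, and take
\begin{equation}\label{U}
U=u+A_0^{-1}F(z_0)\cdot z.
\end{equation}
This function solves \eqref{pde} with the field $F-AA_0^{-1}F(z_0)=O(|z-z_0|^\beta)$ in place of $F$. We shall check that
\begin{equation}\label{check}
w(B_1)\le C,\qquad\fint_{B_1}w_r\ge cr^\kappa\quad(r\le r_0),\qquad\sum_{j\ge1}\e_j\le C.
\end{equation}
The first two bounds give $D_0\le C$, by the Caccioppoli inequality, and also
\[
\sigma_j\le Cr_j^\beta+Cr_j^{1-(d+\kappa)/p}\le Cr_j^\beta.
\]
So \eqref{iter}, \eqref{check} and \eqref{rh} yield
\begin{equation}\label{final}
\fint_{B_{cr_k}(z_0)}|\D U|\le CD_k\le C\Lambda_k.
\end{equation}

\subsection{Proof of Theorem \ref{T:lip}}
\begin{proof}
\emph{Step 1. Choice of the models.} Let $h_i=d_i(z_0)\le2$, and let $\zeta_i\in\Gamma_i$ be a point nearest to $z_0$. For $r\le r_0$ put
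\begin{equation}\label{gi}
g_i(x)=\frac{d_i(z_0+rEx)}{\max\{r,h_i\}}.
\end{equation}
By \eqref{tan}, on $B_2$ we have $g_i\le C$ and
\[
\begin{aligned}
\big|g_i-|\Pi_i(\zeta_i)Ex|\big|&\le C(h_i/r+r^\beta)&&\text{if }h_i\le r,\\
|g_i-1|&\le Cr/h_i&&\text{if }h_i>r.
\end{aligned}
\]
The functions $g_i$ satisfy \eqref{sub} with $N=1$. Indeed, this follows from \eqref{tube} if $h_i\le Cr$, and otherwise $g_i\ge1/2$. In particular $\|\log g_i\|_{1,B_2}\le C$. With Jensen's inequality and \eqref{hyp}, this gives the first two bounds in \eqref{check}.

We take the model
\[
\psi=\sum_ia_i\log\max\{r,h_i\}+\sum_{h_i\le r}a_i\log|\Pi_i(\zeta_i)Ex|,
\]
of type (a) in case i) and of type (b) in case ii). By Lemma \ref{L:log}, with $\vartheta=1/(2Q)$,
\[
\|\log w_r-\psi\|_{Q,B_2}\le C\sum_i|a_i|\Big(\min\Big\{\frac{h_i}r,\frac r{h_i}\Big\}^\vartheta+r^{\beta\vartheta}\Big).
\]
For each $i$, the sum of the bracket over $r=r_j$ is bounded by a constant independent of $h_i$. Thus $\sum_j\e_j\le C$, uniformly in the starting radius $r_0$, and \eqref{final} holds.

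\smallskip\noindent\emph{Step 2. Conclusion.} In case i) we have $\Lambda_k=1$. So $|\D u(z_0)|\le C$ at every Lebesgue point $z_0\in B_{3/4}$ of $\D u$.

In case ii) we have $\kappa_j=\sum_{h_i\le r_j}a_i$. The number of indices $1\le j<k$ with $r_j\ge h_i$ is at most $\log_2(2/\max\{h_i,r_k\})$. Hence
\begin{equation}\label{Lam}
\Lambda_k\le C\min\{w(z_0)^{-1},r_k^{-\kappa}\}.
\end{equation}
Since $w\le C$, the first bound and \eqref{final} give $w|\D u|\le C$ a.e. in $B_{3/4}$. The second gives $\fint_{B_r(z_0)}|\D u|\le Cr^{-\kappa}$ for all $z_0\in B_{3/4}$ and all small $r$. The H\"older estimate follows from Morrey's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T:var}}
\begin{proof}
Let $P_l$, $0\le l\le N$, be the homogeneous terms of the Taylor expansion of $x\mapsto\Phi(z_0+Ex)$. In case i) they are holomorphic, because $E$ is complex linear. Put
\[
p_l=\max_{\Sp}|P_l|,\qquad H(r)=\max_{0\le l\le N}p_lr^l,\qquad\Phi_r(x)=\frac{\Phi(z_0+rEx)}{H(r)}.
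\]
Then $\max\{|\Phi(z_0)|,cr^N\}\le H(r)\le C$. Let $l=l(r)$ be an index attaining $H(r)$. By Taylor's formula,
\[
\|\Phi_r-P_l/p_l\|_{C^N(B_2)}\le C\eta(r),\qquad\eta(r)=r+\sum_{l'\ne l}\frac{p_{l'}r^{l'}}{p_lr^l}.
\]
For fixed $l\ne l'$, the values of the last quotient along $r=r_j$ which do not exceed $1$ form a geometric progression. Therefore $\sum_j\eta(r_j)^\vartheta\le C(N,\vartheta)$ for every $\vartheta>0$.

There are unit vectors $e,e'$ with $\partial_e^l(e'\cdot P_l/p_l)=l!$. If $\eta(r)$ is small, then $|\partial_e^l(e'\cdot\Phi_r)|\ge1/2$ in $B_2$, so $|\Phi_r|$ satisfies \eqref{sub}. We take the model $\psi=a\log H(r)+a\log|P_l/p_l|$, of type (c) or (b). Lemma \ref{L:log} gives
\[
\e_j\le C\eta(r_j)^{1/(2NQ)}+Cr_j^\beta.
\]
This also holds when $\eta(r_j)$ is not small, since $\e_j\le1$. So $\sum_j\e_j\le C$.

The maps $\Phi_r$ are bounded in $C^1(B_2)$. For $r\le r_0$ they satisfy $\sup_{B_1}|\Phi_r|\ge c$, by the equivalence of norms on polynomials of degree at most $N$. Thus $|\Phi_r|\simeq1$ on a subset of $B_1$ of measure at least $c$. With \eqref{hyp}, this gives the remaining bounds in \eqref{check}.

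If $a\le0$, then $\Lambda_k=1$. If $a\ge0$, then $\kappa_j=a\,l(r_j)$ and $H(r_{j-1})\ge2^{l(r_j)}H(r_j)$. Hence $\Lambda_k\le(H(r_0)/H(r_k))^a$, which implies \eqref{Lam}. We conclude as in Step 2 of the previous proof.
\end{proof}

\section{Schauder estimates across clean intersections}\label{S:sch}
A clean family cannot in general be flattened by one change of variables. We use instead the fact that a constant field is almost divergence free when the weight is almost invariant in its direction. Let $q$ be as in Lemma \ref{L:comp}, so that $q\theta\ge s$.

\begin{Lemma}\label{L:inv}
Let $[w]\le K$ and $w\ge K^{-1}\fint_{B_2}w$ in $B_2$. Let $w_1$ be invariant under translations in the direction of $\xi\in\R^d$, with $\|\log(w/w_1)\|_{q,B_2}\le\e$, $0<\e\le1$. Then $\dive(w\xi)=\dive(wX)$ in $B_2$ for a field $X$ with $\|X\|_{s,B_2,w}\le C|\xi|\e^c$.
\end{Lemma}
\begin{proof}
Normalize so that $\fint_{B_2}w=1$. Let $\lambda=\e^{-1/2}$ and $X=(1-\min\{w_1,\lambda\}/w)\xi$. Then $w(\xi-X)=\min\{w_1,\lambda\}\xi$ is divergence free. On $\{w\ge\lambda\}$ we have $|X|\le|\xi|$, and this set has $w$-measure at most $C\lambda^{-\theta}$. On $\{w<\lambda\}$ we have $|X|\le K\lambda|\xi|\,|\log(w/w_1)|$, since $t\mapsto\min\{e^t,\lambda\}$ is $\lambda$-Lipschitz. By \eqref{rh}, $\|X\|_{s,B_2,w}\le C|\xi|(\lambda^{-\theta/s}+\lambda\e)$.
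\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sch}]
Let $\mathcal N=1$, fix $z_0\in B_{3/4}$ and a small $r>0$, and keep the notation of Section \ref{S:grad}, with $U$ as in \eqref{U}. Put $\eta=r^{1/(2m+4)}$. The exponent $c\in(0,1)$ may decrease from line to line.

\smallskip\noindent\emph{Step 1. A scale at which the weight is almost homogeneous.} One of the $m+1$ intervals $(\eta^{2j+2},\eta^{2j}]$, $1\le j\le m+1$, contains none of the numbers $h_i$. Let $R=\eta^{2j+1}$ and $I=\{i:h_i\le\eta R\}$. Then
\[
r\le\eta R,\qquad R\le\eta,\qquad h_i>R/\eta\quad\text{for }i\notin I.
\]
Take $\zeta$ as in \eqref{clean} for $z_0$ and $I$, or $\zeta=z_0$ if $I$ is empty. Then $|\zeta-z_0|\le K\eta R$, so $\zeta\notin\Gamma_i$ for $i\notin I$. The weight
\[
w_0(x)=c_0\prod_{i\in I}|\Pi_i(\zeta)Ex|^{a_i}
\]
is the a.e. limit of multiples of $w(\zeta+tEx)$ as $t\to0$. By Fatou's lemma, $[w_0]\le C$. By \eqref{tan} and Lemma \ref{L:log}, a suitable $c_0>0$ gives $\|\log(w_R/w_0)\|_{q,B_2}\le C\eta^c$.

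\smallskip\noindent\emph{Step 2. Approximation by a linear function.} By \eqref{final}, $\|\D U_R\|_{2,B_2,w_R}\le C$. We apply Lemma \ref{L:comp} to $U_R$, and then Lemma \ref{L:gap} to $v$. The hypothesis of the latter holds by \eqref{clean}; if $I$ is empty, $v$ is harmonic and the conclusion is clear. Since $w_R(B_\rho)\ge c\rho^{2d}w_R(B_1)$, we obtain a vector $\xi$ such that $|\xi|\le C$,
\[
\tau:=E\xi\in\bigcap_{i\in I}T_\zeta\Gamma_i,\qquad\|\D U_R-\xi\|_{2,B_\rho,w_R}\le C\big(\rho^{\alpha_0}+\rho^{-d}\eta^c\big)\quad\text{for }\rho\le1.
\]
We choose $\rho=\eta^{c/(2d)}\ge\eta$. The right hand side is then at most $C$ times a positive power of $\eta$.

\smallskip\noindent\emph{Step 3. The approximation persists down to the scale $r$.} Let $V=U-A_0^{-1}\tau\cdot z$. For $t\le R$, the function $V_t$ has gradient $\D U_t-\xi$ and solves the rescaled equation with a field equal to $\xi+O(t^\beta)$.

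Let $g_i$ be as in \eqref{gi}, at the scale $t$. For $i\notin I$ we have $|g_i-1|\le C\eta$. For $i\in I$, \eqref{tan} and $|\zeta-\zeta_i|\le CR$ give
\[
|g_i-\tilde g_i|\le CR^\beta\quad\text{in }B_2,\qquad\tilde g_i(x)=\frac{|\Pi_i(\zeta)(z_0+tEx-\zeta_i)|}{\max\{t,h_i\}}.
\]
The functions $\tilde g_i$ are invariant in the direction of $\xi$. They satisfy \eqref{sub}, for the same reasons as the $g_i$. By Lemma \ref{L:log}, a multiple $w_1$ of $\prod_{i\in I}\tilde g_i^{\,a_i}$ satisfies $\|\log(w_t/w_1)\|_{q,B_2}\le C\eta^c$. Moreover, $\prod_ig_i^{a_i}\ge c$, and the average of this product on $B_2$ is at most $C$ by \eqref{bmo}. So Lemma \ref{L:inv} applies. Hence, for each $t\le R$, the function $V_t$ solves the rescaled equation with data of size at most $C\eta^c$.

We now use \eqref{iter} for $V$, starting from the radius $\rho R\ge r$, with the models from the proof of Theorem \ref{T:lip}. Here $\Lambda_k=1$ and $\sum_j\e_j\le C$. Also $\sigma_j\le C\eta^c$, and $D_0\le C\eta^c$ by Step 2. The scale $r$ is reached in at most $C|\log r|$ steps. Therefore
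\[
\fint_{B_{cr}(z_0)}\big|\D u-A_0^{-1}(\tau-F(z_0))\big|\le C\eta^c|\log r|\le Cr^\alpha
\]
for some $\alpha>0$.

\smallskip\noindent\emph{Step 4. Conclusion.} Campanato's criterion gives the $C^{1,\alpha}$ estimate. If $z_0\in\Gamma_i$, then $i\in I$ for every $r$. As $r\to0$ we have $\zeta\to z_0$ and $\tau\to(A\D u+F)(z_0)$, so this vector lies in $T_{z_0}\Gamma_i$.
\end{proof}

\section{Optimality of the results}\label{S:opt}
In this section $A=\Id$, $f=0$ and $F=0$. For $w=|z_d|^\kappa$ with $0<\kappa<1$, the function $u=|z_d|^{-\kappa}z_d$ is a solution with constant flux. So both conclusions of Theorem \ref{T:lip}, ii) are optimal. The next two examples concern negative exponents, in any codimension $n\ge2$.

\begin{Proposition}[Failure of $C^1$ regularity]
In $\R^2\times\R^n$, let $\Gamma_1=\{y=0\}$ and $\Gamma_2=\{y=x_1x_2e_{y_1}\}$, and let $w=(d_1d_2)^a$ with $-n/2<a<0$. There is a solution near the origin whose gradient is not continuous at the origin.
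\end{Proposition}
\begin{proof}
The weight satisfies \eqref{hyp} by Lemma \ref{L:A2}. Let $R$ be small, and let $u$ be the solution in $B_R$ with $V=u-x_1\in H^1_0(B_R,w)$. Then $V$ solves \eqref{pde} with the field $e_{x_1}$. Take $z_0=0$. By \eqref{tan} and Lemma \ref{L:log}, $\log w_t$ is within $Ct^c$ of $2a\log(t|y|)$ in $L^q(B_2)$. By Lemma \ref{L:inv}, $V_t$ solves the rescaled equation with data of size at most $Ct^c$. Testing with $V$ gives $\|\D V\|_{2,B_R,w}\le CR^c$, and then \eqref{iter} gives $\|\D V\|_{2,B_t,w}\le CR^c$ for all $t\le R$. So, if $\D u$ were continuous at the origin, $\partial_{x_1}u(0)$ would be close to $1$.

Near a point $(0,x_2,0)$ with $x_2\ne0$, the map $(x_1,x_2,y)\mapsto(x_1x_2,x_2,y)$ flattens both manifolds. Thus Theorem \ref{T:sch} applies in a small ball. The two tangent planes at this point meet in the $x_2$-axis, so $\partial_{x_1}u(0,x_2,0)=0$. Letting $x_2\to0$ gives a contradiction.
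\end{proof}

\begin{Proposition}[The distance to a union]
Let $d=1+n$ and $1-n<a<0$. If two lines $\Gamma_\pm$ cross at a sufficiently small positive angle, then the equation with the $\At$ weight $w=\dist(\cdot,\Gamma_+\cup\Gamma_-)^a$ has a solution which is not locally Lipschitz.
\end{Proposition}
\begin{proof}
Write $z=(x,y)\in\R\times\R^n$. Let $\Gamma_\pm$ be the images of the $x$-axis under the rotations by $\pm\vartheta$ in the $(x,y_1)$-plane. The weight $w=\max\{d_+^a,d_-^a\}$ is the maximum of two $\mathcal A_1$ weights, so it is in $\At$. Since $|y|^a\in W^{1,1}_{\rm loc}$, as $\vartheta\to0^+$ we have
\[
d_\pm^a=|y|^a\mp\vartheta a|y|^{a-2}xy_1+o(\vartheta),\qquad w=|y|^a+\vartheta|a|\,|y|^{a-2}|xy_1|+o(\vartheta)
\]
in $L^1((1+|z|^2)e^{-|z|^2/2}dz)$. Now $\int(x^2-1)e^{-x^2/2}dx=0$, while $\int(x^2-1)|x|e^{-x^2/2}dx>0$. So $\int x^2d\nu>1$ for small $\vartheta$.

Since $\int|z|^2d\nu=d+a$, the $w$-average $\lambda$ of $x^2$ on $\Sp$ exceeds $1/(d+a)$. Using $x$ as a test function on the sphere, we get $\mu_1\le(1-\lambda)/\lambda<d+a-1$. By \eqref{root}, $\gamma_1<1$, and $v_1$ is the required solution.
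\end{proof}

\appendix
\section{Distance functions and sublevel sets}\label{S:A}
Let $\Gamma$ be a $K$-manifold of codimension $n$, with distance function $d_\Gamma$ and normal projections $\Pi(\zeta)$. The graph representation gives, for $\zeta,\zeta'\in\Gamma$, $z\in\R^d$, $r\le1$ and $t>0$,
\begin{gather}
\big|d_\Gamma(z)-|\Pi(\zeta)(z-\zeta)|\big|\le C|z-\zeta|^{1+\beta},\qquad|\Pi(\zeta)-\Pi(\zeta')|\le C|\zeta-\zeta'|^\beta,\label{tan}\\
|\{d_\Gamma\le tr\}\cap B_r(z)|\le Ct^nr^d.\label{tube}
\end{gather}

For a function $g\ge0$ on $B_2$, consider the condition
\begin{equation}\label{sub}
|\{x\in B_2:g(x)\le t\}|\le Ct^{1/N}\qquad\text{for all }t>0.
\end{equation}
If a real function $\varphi$ on an interval has $|\varphi^{(l)}|\ge1/2$ for some $l\ge1$, then $|\{|\varphi|\le t\}|\le C_lt^{1/l}$, see \cite{CCW}. By Fubini's theorem, \eqref{sub} holds for $g=|\Phi|$ whenever $|\partial_e^l(e'\cdot\Phi)|\ge1/2$ in $B_2$ for some $0\le l\le N$ and some unit vectors $e,e'$. In particular, it holds for the polynomials in a model.

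\begin{Lemma}\label{L:log}
If $g_1,g_2$ satisfy \eqref{sub} and $q\ge1$, then
\[
\|\log(g_1/g_2)\|_{q,B_2}\le C\|g_1-g_2\|_{L^\infty(B_2)}^{1/(2Nq)}.
\]
\end{Lemma}
\begin{proof}
Let $\eta=\|g_1-g_2\|_{L^\infty(B_2)}$ and $g=\min\{g_1,g_2\}$. Then
\[
|\log(g_1/g_2)|\le\log(1+\eta/g)\le C(\eta/g)^{1/(2Nq)},
\]
and $\int_{B_2}g^{-1/(2N)}\le C$ by \eqref{sub}.
\end{proof}

\begin{Lemma}\label{L:A2}
\begin{itemize}
\item[i)] If the $\Gamma_i$ are $K$-manifolds of codimensions $n_i$ and $\lambda=\sum_i|a_i|/n_i<1$, the weight \eqref{prod} satisfies the $\At$ condition in $B_1$, with a constant depending only on $d,\beta,K,\lambda$.
\item[ii)] The weights of Theorem \ref{T:poi} belong to $\At$.
\end{itemize}
\end{Lemma}
\begin{proof}
i) On a ball $B=B_r(z)\subset B_1$, let $g_i=d_i/\max\{r,d_i(z)\}$. By \eqref{tube}, $\fint_Bg_i^{\pm\lambda n_i}\le C$. H\"older's inequality with the exponents $\lambda n_i/|a_i|$ gives $\fint_B\prod_ig_i^{\pm a_i}\le C$.

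ii) We may replace $|L_i\,\cdot|$ with the distance $d_i$ to $\ker L_i$. Given $B=B_r(z)$, let $I=\{i:d_i(z)\le2r\}$ and $b_I=\sum_{i\in I}b_i$. The factors with $i\notin I$ are comparable to constants on $B$. The product $w_I$ of the other factors is locally integrable, and $w_I\ge cr^{-b_I}$ on $B$. There is a point $\zeta\in\bigcap_{i\in I}\ker L_i$ with $|\zeta-z|\le Cr$. Since $w_I$ is homogeneous around $\zeta$,
\[
\fint_Bw_I\le C\fint_{B_{Cr}(\zeta)}w_I\le Cr^{-b_I}.
\]
Hence $\fint_Bw\le C\inf_Bw$, which implies the $\At$ condition.
\end{proof}

\end{document}
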